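# Absence of an autocorrelation exponent in conservative coarsening of a two-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the late-time autocorrelation function of a uniform two-dimensional Bose gas that coarsens at fixed energy and particle number. Recent simulations describe this function by a power law $t^{-\lambda/z}$, with a temperature-dependent exponent $\lambda$. Assuming dynamical scaling of the free vortices, two-fluid hydrodynamics at long wavelengths, and clustering of distant fluctuations, we show that the power law cannot persist in a large system. The transverse vortex current is unscreened between the correlation length and the sound horizon. The resulting phase noise makes the autocorrelation decay as $\exp[-\tfrac b2(1-1/z)\ln^2t]$. Thus $\lambda$ is infinite at every nonzero temperature in the superfluid phase, for any dynamical exponent $z>1$. We obtain a positive lower bound on $b$ and solve the case of instantaneous vortex friction in closed form. In a finite box the apparent exponent is finite and grows logarithmically with system size, which reconciles our result with the simulations.

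## I. Introduction

A system quenched into an ordered phase typically relaxes through the growth of a single length, $L_c\sim t^{1/z}$ [1]. Its memory of an earlier time $t'$ is measured by the autocorrelation function, which is expected to obey

$$A(t,t')\sim\left[L_c(t)/L_c(t')\right]^{-\lambda},\qquad t\gg t'. \tag{1}$$

The exponent $\lambda$ is independent of $z$ and is one of the numbers used to identify a nonequilibrium universality class [1,2].

In the two-dimensional (2D) Bose gas, equal-time scaling is well documented numerically [3,4] and experimentally [5]. Much less is known about unequal times. In equilibrium below the Berezinskii–Kosterlitz–Thouless (BKT) transition, thermal sound gives $A\sim(t-t')^{-\eta}$, where $\eta$ is the exponent of the spatial correlations [6]. Far from equilibrium, two-time correlations have been studied in a vortex-free model with propagating phase modes [7] and in Bose gases near nonthermal fixed points [8].

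Groszek and Billam [9] recently measured $A$ during conservative coarsening of the 2D gas. They found $1.5\lesssim z\lesssim1.9$, and fitted Eq. (1) with an exponent that rises from $\lambda\approx2$ at the transition and appears to diverge at zero temperature. Results for the related Hamiltonian XY model are mixed. Koo *et al.* [10] found a decay faster than a power law, which they fitted by $\exp[-\mathrm{const}\,(\ln t)^\gamma]$ with $1.5\lesssim\gamma\lesssim1.7$, and they suspected propagating spin waves as the cause. A later study obtained a finite exponent [11]. We know of no derivation of either behaviour in the presence of vortices.

Here we derive the asymptotic law. In the thermodynamic limit,

$$\ln A(t,t')=-\frac b2\Big(1-\frac1z\Big)\Big[\ln^2\frac t{t_*}-\ln^2\frac{t'}{t_*}\Big]+O\Big(\ln^{3/2}\frac t{t_*}\Big), \tag{2}$$

where $t_*$ is a microscopic time and $b>0$. Equation (1) therefore fails at all nonzero temperatures below the transition, even when the vortex gas scales perfectly. The cause is a second length, the sound horizon $ct$, which outgrows $L_c$. Our derivation rests on three stated physical assumptions. It is not a mathematical theorem about the underlying field equation, and it takes $z$ as an input.

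Section II sets out the model and assumptions. Section III derives Eq. (2), bounds $b$, and presents the exact solution. In Sec. IV we discuss system size and temperature and compare with published simulations. Section V concludes.

## II. System setup and assumptions

We set $\hbar=m=1$ and consider a classical field $\psi(\mathbf r,t)$ of mean density $n$ in a periodic box of side $L$. It evolves conservatively, for example under the projected Gross–Pitaevskii equation used in Ref. [9]. The autocorrelation function is

$$A(t,t')=n^{-1}\left|\langle\psi^*(\mathbf 0,t')\psi(\mathbf 0,t)\rangle\right| .$$

Define $\mathbf v=\mathrm{Im}(\nabla\psi/\psi)$ and $\mu=-\mathrm{Im}(\partial_t\psi/\psi)$. The phase accumulated at a point between the two times is

$$\Theta(\mathbf r)=-\int_{t'}^t\mu(\mathbf r,s)\,ds .$$

Vortices of charge $q_j=\pm1$ at positions $\mathbf r_j$ carry the current $\mathbf J=\sum_jq_j\dot{\mathbf r}_j\,\delta(\mathbf r-\mathbf r_j)$. These fields satisfy the exact phase-slip relation [12]

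$$\partial_t\mathbf v+\nabla\mu=\mathbf f,\qquad \mathbf f=-2\pi\,\hat{\mathbf z}\times\mathbf J . \tag{3}$$

We now Fourier transform, and denote components along $\mathbf k$ by $\parallel$. Integrating Eq. (3) over any interval gives

$$-ik\int_{t_1}^{t_2}\mu_{\mathbf k}\,ds=v_\parallel(t_2)-v_\parallel(t_1)-\int_{t_1}^{t_2}f_\parallel\,ds . \tag{4}$$

Note that $f_\parallel$ is the *transverse* part of the vortex current, which leaves the vortex charge density unchanged. For any field $X$ we write $\|X\|^2=\langle|X_{\mathbf k}|^2\rangle/L^2$. This norm obeys the triangle inequality, and the variance of $X$ at a point is $\int\|X\|^2d^2k/(2\pi)^2$.

We make the following assumptions.

**(i) Scaling.** The free vortices form a statistically self-similar gas with spacing of order $L_c\propto t^{1/z}$, where $z>1$. Thermally bound pairs only renormalise the superfluid density $n_s$ and the exponent $\eta=T/2\pi n_s$.

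**(ii) Hydrodynamics.** For $k<\varepsilon/L_c(t)$, with $\varepsilon$ small and fixed, the gas obeys linearised two-fluid hydrodynamics [13] coupled to the vortex current, as in the theory of Ambegaokar *et al.* [14]. At these wavelengths $\mathbf v$ is the superfluid velocity. We need only three features of this description.

First, the normal fluid carries the entropy. Let $\mathbf w=\mathbf v-\mathbf v_n$ be the counterflow, $S$ the entropy per particle, and $\chi=n\,\delta S/(n_sS)$. The entropy and mass balances combine to give

$$\partial_t\chi_{\mathbf k}=ik\,w_\parallel . \tag{5}$$

Second, the vortex current consists of a response to $\mathbf w$ and a local, isotropic noise. The long-range interaction between vortices is already contained in $\mathbf w$. Scaling fixes the form of both terms:

$$\mathbf f(t)=-\int_0^t\frac{ds}{s^2}\,K(t/s)\,\mathbf w(s)+\boldsymbol\zeta(t), \tag{6}$$

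$$\langle\zeta_i(\mathbf r,t)\zeta_j(\mathbf r',s)\rangle=\frac{2\pi}{s^2}\,Q(t/s)\,\delta_{ij}\,\delta(\mathbf r-\mathbf r'),\qquad t\ge s . \tag{7}$$

To see the normalisation of Eq. (7), note that a time of order $t$ moves vortices of density $L_c^{-2}$ by a distance of order $L_c$. The spectral density of $\int\boldsymbol\zeta\,dt$ is then a pure number, whatever the value of $z$. We allow arbitrary memory, provided that $(1+\ln x)|K(x)|$ and $(1+\ln x)|Q(x)|$ are integrable, and define

$$a=\int_1^\infty K(x)\,dx,\qquad b=\int_1^\infty Q(x)\,dx .$$

We take $a>0$. This expresses that the vortices are free, so that they dissipate a steady counterflow.

Third, the long-wavelength modes are stable, meaning that their spectra stay bounded:

$$\|v_\parallel\|,\quad\|w_\parallel\|,\quad c\|\chi\|,\quad\|\mu\|/c\ \le\ C . \tag{8}$$

Here $c$ is either of the two sound speeds. The modes need not have thermalised.

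**(iii) Clustering.** Connected correlations of the noise are summable on the scales $L_c$ in space and $t$ in time. A local observable is affected by distant vortex rearrangements only through the flow that they induce. Averages over distant regions can therefore be treated by the linked-cluster expansion.

A concrete example is provided by the stochastic point-vortex model [14,15]. In the frame of the normal fluid,

$$d\mathbf r_j=(\mathbf w_j-\alpha q_j\,\hat{\mathbf z}\times\mathbf w_j)\,dt+\sqrt{2\alpha\eta}\,d\mathbf W_j, \tag{9}$$

where $\mathbf w_j$ is the flow at vortex $j$, $\alpha$ is the mutual friction coefficient, and the $\mathbf W_j$ are independent Wiener processes. With $n_v$ the free vortex density, the bare friction rate is

$$2\pi\alpha n_v\equiv a_0/t .$$

Neglecting correlations between vortices (the Debye approximation) gives instantaneous friction and white noise, with $a=a_0$ and $b=\eta a_0$. In this case Eq. (8) holds for any initial state with bounded spectra, because the Gibbs distribution is stationary and the noiseless motion cannot raise the free energy.

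## III. Two-time correlations following a quench

### A. Growth of the phase variance

Let $\Phi$ be the part of $\Theta$ that each Fourier mode accumulates while it is hydrodynamic, that is, while $k<\varepsilon/L_c(s)$. Each wavenumber has two characteristic times. It begins to oscillate at $t_-=1/ck$, and it stops being hydrodynamic at the time $t_+$ defined by $L_c(t_+)=\varepsilon/k$. We define $t_*$ by $L_c(t_*)=\varepsilon ct_*$ and take $t'\ge t_*$.

Modes outside the horizon are unimportant. By Eq. (8), $\|\Phi\|\le Cct$, so all $k<1/ct$ together contribute $O(1)$ to the variance.

For $1/ct<k<\varepsilon/L_c(t')$, set

$$t_1=\max(t',t_-),\qquad t_2=\min(t,t_+).$$

Applying Eqs. (4) and (6) on the interval $[t_1,t_2]$ gives

$$ik\Phi_{\mathbf k}=-ik\int_{t'}^{t_1}\mu_{\mathbf k}\,ds+\big[v_\parallel(t_2)-v_\parallel(t_1)\big]+R-\int_{t_1}^{t_2}\zeta_\parallel\,ds, \tag{10}$$

where $R$ is the time integral of the response term. The first term has norm at most $Cck\,t_-=C$, and the second has norm at most $2C$.

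We next show that $R$ is also bounded, so that friction cannot undo the noise. Changing variables in Eq. (6) to the ratio $x$ of the two times, we have

$$R=\int_1^\infty dx\,K(x)\,I(t_1/x,\,t_2/x),\qquad I(s_1,s_2)=\int_{s_1}^{s_2}w_\parallel\,\frac{ds}s .$$

Equation (5) lets us integrate by parts:

$$I(s_1,s_2)=\frac1{ik}\left(\Big[\frac{\chi_{\mathbf k}}s\Big]_{s_1}^{s_2}+\int_{s_1}^{s_2}\frac{\chi_{\mathbf k}}{s^2}\,ds\right),\qquad\text{so}\qquad\|I\|\le\frac{2C}{cks_1}.$$

Hence the part of $I(t_1/x,t_2/x)$ with $s\ge t_-$ has norm at most $2C$. The part with $s<t_-$ has norm at most $C\ln x$, by Eq. (8) and $t_1\ge t_-$. Therefore

$$\|R\|\le C\int_1^\infty|K(x)|\,(2+\ln x)\,dx, \tag{11}$$

uniformly in $k$, $t$ and $t'$. Heat conduction, viscosity and their associated noises add terms to these estimates that vanish as $k\to0$.

Physically, a transverse vortex current could only be opposed by a sustained longitudinal counterflow. Inside the horizon, the conservation laws force such a flow to oscillate. This is the sense in which the current is unscreened.

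The last term in Eq. (10) is not bounded. From Eq. (7),

$$\Big\|\int_{t_1}^{t_2}\zeta_\parallel\,ds\Big\|^2=4\pi\int_1^{t_2/t_1}Q(x)\ln\frac{t_2}{xt_1}\,dx=4\pi b\ln\frac{t_2}{t_1}+O(1).$$

The triangle inequality now gives

$$k^2\|\Phi\|^2=4\pi b\ln\frac{t_2}{t_1}+O\Big(1+\ln^{1/2}\frac t{t'}\Big). \tag{12}$$

To find the variance at a point, we integrate Eq. (12) with the measure $d\ln k/2\pi$. The range of $\ln k$ has length at most $\ln(t/t_*)$. The integral of $\ln(t_2/t_1)$ is the area, in the $(\ln k,\ln s)$ plane, of the region $t'<s<t$, $1/cs<k<\varepsilon/L_c(s)$. This area is

$$\mathcal S=\int_{t'}^t\frac{ds}s\,\ln\frac{\varepsilon cs}{L_c(s)}=\frac12\Big(1-\frac1z\Big)\Big[\ln^2\frac t{t_*}-\ln^2\frac{t'}{t_*}\Big]. \tag{13}$$

We conclude that

$$\tfrac12\langle\Phi^2\rangle=b\,\mathcal S+O\Big[\Big(1+\ln^{1/2}\frac t{t'}\Big)\ln\frac t{t_*}\Big]. \tag{14}$$

Changing $\varepsilon$, or smoothing the cutoff, affects only the remainder. We have not used assumption (iii) so far.

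### B. Strength of the vortex noise

Correlations between vortices might in principle cancel the noise and give $b=0$. We now exclude this for the fully interacting model (9), including annihilation. The method is the Cramér–Rao form of the fluctuation–response inequality [16].

Hold the spatially uniform counterflow at a value $w\hat{\mathbf x}$ during $[t_1,t_2]$, and at zero beforehand. Let

$$X=\int_{t_1}^{t_2}dt\int d^2r\,f_x,\qquad u=\ln(t_2/t_1).$$

For large $u$, Eqs. (6) and (7) give

$$\partial_w\langle X\rangle\simeq-L^2au,\qquad\mathrm{Var}\,X\simeq4\pi L^2bu$$

at $w=0$.

The imposed flow changes the drift of vortex $j$ by $w(\hat{\mathbf x}-\alpha q_j\hat{\mathbf y})$. The first part is common to all vortices. It can be removed by a change of frame, which leaves $X$ unchanged because the gas is neutral. The Gaussian weight of the vortex paths then yields the Fisher information

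$$\mathcal I=\frac{\alpha^2}{2\alpha\eta}\,L^2\int_{t_1}^{t_2}n_v\,dt=\frac{L^2a_0u}{4\pi\eta}.$$

The Cauchy–Schwarz inequality gives $\mathrm{Var}\,X\ge(\partial_w\langle X\rangle)^2/\mathcal I$. Letting $u\to\infty$,

$$b\ \ge\ \eta\,\frac{a^2}{a_0}\ >\ 0 . \tag{15}$$

The Debye approximation saturates this bound.

### C. Decay of the autocorrelation function

We write $A=|\langle\Psi e^{i\Phi}\rangle|$, with $\Phi=\Phi(\mathbf 0)$ and

$$\Psi=n^{-1}|\psi(\mathbf 0,t)\psi(\mathbf 0,t')|\,e^{i(\Theta-\Phi)} .$$

With a smooth cutoff, $\Psi$ is a local observable. It contains the short-wavelength sound and all vortex motion within a distance $L_c/\varepsilon$ of the origin, and we do not treat it as Gaussian. The linked-cluster expansion reads

$$\ln\langle\Psi e^{i\Phi}\rangle=\ln\langle\Psi\rangle+\sum_{p\ge1}\frac{i^p}{p!}\langle\Phi^p\rangle_{\Psi,c}\,, \tag{16}$$

where the cumulants are taken with weight $\Psi$.

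The terms are ordered by power counting. In real space, the growing part of Eq. (10) is the integral of $\boldsymbol\zeta\cdot\hat{\mathbf r}/2\pi r$ over $L_c/\varepsilon\lesssim r\lesssim cs$, up to a sign. Divide space into cells of side $L_c$, and time into unit intervals of $\ln s$. The noise in one cell integrates to $O(L_c)$, so a cell at distance $r$ contributes a phase of order $L_c/r$. By assumption (iii), the $p$th cumulant gains an amount of order

$$\int_{L_c/\varepsilon}^{cs}\frac{d^2r}{L_c^2}\Big(\frac{L_c}r\Big)^p$$

in each interval. For $p=2$ this is the logarithm in Eq. (13). For $p\ge3$ it converges and is of order $\varepsilon^{p-2}$.

Weighting by $\Psi$ produces no further logarithm. A distant rearrangement is neutral, so it induces only a dipolar flow at the origin, of relative size $(L_c/r)^2$. This adds two powers to the integrand. A uniform phase shift near the origin has no effect on the vortices there, by $U(1)$ symmetry. Finally, modes that cross the moving cutoff contribute $O(1)$ per interval. It follows that

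$$\ln A=\ln|\langle\Psi\rangle|-\tfrac12\langle\Phi^2\rangle+O\big(1+\ln(t/t')\big). \tag{17}$$

The local factor $\langle\Psi\rangle$ is insensitive to the horizon and takes the conventional scaling form. It is the product of a thermal factor of order $(\xi/L_c)^\eta$, with $\xi$ the healing length, and a function of $t/t'$ with a power-law tail. Its logarithm is thus $O(\ln t)$, and Eqs. (14) and (17) give Eq. (2). Since $|\langle\Psi\rangle|\le1$, Eq. (2) would survive as an upper bound on $A$ even if the local factor decayed faster.

The counting can be checked in a case where the discreteness of the vortices is kept exactly. Take a Poisson gas of independent Brownian vortices in an incompressible disk of radius $\ell$. Let each diffuse for a time $\tau$, with diffusion constant $D=\alpha\eta$, and wind through an angle $\varphi$ about the origin. Then

$$\ln A=-n_v\int d^2r\,\big(1-\langle\cos\varphi\rangle\big).$$

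The integrand is bounded, and for $r^2\gg D\tau$ it equals $D\tau/r^2+O(D^2\tau^2/r^4)$. Hence

$$\ln A=-2\pi n_vD\tau\,\big[\ln(\ell/\sqrt{D\tau})+O(1)\big].$$

The prefactor is $\eta a_0\tau/t$, in agreement with the Debye value of $b$. Nearby $2\pi$ phase slips affect only the $O(1)$ term.

Our result has two consequences. At fixed $t'$, the autocorrelation decays faster than every power of $t$, so $\lambda=\infty$. At fixed $x=t/t'$ and $t'\to\infty$,

$$-\frac{\ln A(xt',t')}{\ln t'}=\Big(1-\frac1z\Big)\,b\ln x+O\big(1+\ln^{1/2}x\big). \tag{18}$$

The right-hand side is unbounded in $x$. No $x$-independent power of $t'$ can therefore collapse the data onto a function of $L_c(t)/L_c(t')$. This is a two-time form of multiscaling, a term introduced for the structure factor in Ref. [17].

### D. Exact solution for instantaneous friction

The long-wavelength problem can be solved completely for Debye friction, a normal fluid at rest, and a single sound branch that is initially thermal:

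$$\partial_tv_\parallel+ik\mu_{\mathbf k}=-\frac at\,v_\parallel+\zeta_\parallel,\qquad\partial_t\mu_{\mathbf k}+ikc^2v_\parallel=0 . \tag{19}$$

Here $b=\eta a$. In Appendix A we show that the fluctuations of $\mu$ obey

$$\langle\mu(\mathbf 0,t)\mu(\mathbf 0,s)\rangle=\frac\eta{s^2}\left[\frac{a-1}{x^2-1}-\frac{2\,(1+x^{1-a})}{(x^2-1)^2}\right],\qquad x=\frac ts>1 . \tag{20}$$

The bracket is $O(x^{-2})$ at large $x$. For $\tau=t-s\ll s$,

$$\langle\mu(\mathbf 0,t)\mu(\mathbf 0,s)\rangle=-\frac\eta{\tau^2}+\frac{\eta a}{s\,\tau}+O(s^{-2}).$$

The first term is the equilibrium result. The second is a $1/\tau$ tail produced by the free vortices.

A wavenumber cutoff $\Lambda$ smooths both terms over the time $\tau_0=1/c\Lambda$. Integrating over both time arguments then gives

$$\tfrac12\langle\Phi^2\rangle=\eta\ln\frac{t-t'}{\tau_0}+\eta a\int_{t'}^t\frac{ds}s\ln\frac s{\tau_0}+O\big(1+\ln(t/t')\big).$$

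This confirms the coefficient in Eq. (14) by an independent route, and with a smaller remainder. At fixed $x=t/t'$ we may set $\Lambda=\varepsilon/L_c(t')$. Including the factor $(\xi/L_c)^\eta$ from shorter wavelengths, we obtain

$$A(xt',t')\sim t'^{\,-\vartheta(x)},\qquad\vartheta(x)=\eta\Big[1+a\Big(1-\frac1z\Big)\ln x\Big]. \tag{21}$$

For $a=0$ this reduces to the equilibrium law of Ref. [6].

## IV. Size and temperature dependence of the apparent exponent

In a finite box, the lower limit $k=1/cs$ in Eq. (13) is replaced by $2\pi/L$ once sound has crossed the system. We omit the uniform mode, whose variance falls as $L^{-2}$ at fixed energy and particle number. To logarithmic accuracy, a power-law fit then returns

$$\lambda_{\rm eff}\equiv-\frac{\partial\ln A}{\partial\ln L_c(t)}\simeq\lambda_{\rm near}+zb\ln\frac{\min(ct,L)}{L_c(t)}, \tag{22}$$

where $\lambda_{\rm near}$ collects the terms that are not logarithmically enhanced.

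A mean-field estimate indicates the size of the effect. Opposite vortices at separation $r$ approach at speed $2\alpha/r$. For uncorrelated positions this gives $\dot n_v=-2\pi\alpha n_v^2$, so that $z=2$, $a=a_0=1$ and $b=\eta$. Equation (2) then becomes $\ln A\approx-(\eta/4)\ln^2t$.

Equation (22) explains why Ref. [9] observed a good collapse. In its main example, $L\approx262\,\xi$, and the scaling window runs from $t=850$ to $2400$ in units of $\xi/c$, with $c$ the Bogoliubov speed. Sound has thus crossed the box several times. The momentum scale fitted there starts at $k_0=0.075/\xi$ and decreases as $t^{-0.58}$. The available logarithm $\ln(k_0L/2\pi)$ therefore runs only from about $1.1$ to $0.5$, and the exponent measured is essentially $\lambda_{\rm near}$.

We predict that each doubling of $L$ at fixed times raises this exponent by $zb\ln2$, for as long as $L_c\ll L\ll ct$. With the Debye value of $b$ and the exponents of Ref. [9], the increase is about $0.13\,a$ at $\eta=0.106$ and $0.25\,a$ near the transition. The uncertainty quoted for $\lambda$ at both temperatures is $0.2$, so several doublings would be needed.

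Equation (12) offers a more direct test, since it does not require resolving small values of $A$. The spectrum $k^2\|\Theta\|^2$ of the accumulated phase should have a plateau for $1/ct'\ll k\ll1/L_c(t)$. Its height should grow as $4\pi b\ln(t/t')$.

The derivation also applies to the Hamiltonian XY model, where the conserved angular momentum density plays the role of $\chi$. A decay of the form $-\ln A=p_1\ln t+p_2\ln^2t$, with positive coefficients, has a local stretching exponent

$$\gamma=1+\frac{p_2\ln t}{p_1+p_2\ln t},$$

which lies between 1 and 2. This offers an explanation for the values $1.5$–$1.7$ of Ref. [10], and predicts that $\gamma\to2$ in the thermodynamic limit. We have not reanalysed those data.

The growth of the fitted exponent at low temperature is a separate effect, which Ref. [9] attributed to vortex rearrangement between annihilations. Here we can offer only a scaling estimate. For $\alpha\ll1$, the vortices rearrange in a time of order $1/n_v$, much shorter than their age $t=a_0/2\pi\alpha n_v$. If this motion is mixing, it dephases the field at a rate proportional to $n_v$, so that $\lambda_{\rm near}\propto1/\alpha$. The mode occupations of a classical field are linear in $T$, so we expect $\alpha\propto\eta$ and $\lambda_{\rm near}\propto1/\eta$.

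This estimate is roughly consistent with the fit $\lambda=0.06\,\eta^{-1.62}+1.6$ of Ref. [9]. Over $0.02\le\eta\le0.245$ the fit varies by a factor of 16, while $\eta\lambda$ stays between $0.41$ and $0.71$. Equation (2) does not depend on this estimate.

## V. Conclusions

We have derived the late-time autocorrelation function of a conservatively coarsening 2D Bose gas. Under the assumptions of Sec. II, its logarithm is quadratic in $\ln t$, with a coefficient set by $z$ and by the vortex noise $b\ge\eta a^2/a_0$. The autocorrelation exponent is thus infinite at every nonzero temperature in the superfluid phase. Finite measured values describe the near field and acquire a logarithmic dependence on system size.

The mechanism needs only free vortices and propagating sound, so the conclusion holds whether the asymptotic value of $z$ is 2 or lies in the range found in Ref. [9]. It is special to two dimensions, where the integral $\int d^dk/k^2$ is logarithmic. Deriving our assumptions from the field equation, and computing $b$ beyond the Debye approximation, remain open problems.

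## Appendix A: Chemical potential correlations

The Gibbs distribution is stationary under Eq. (19). In it, $\|\mu\|^2=2\pi\eta c^2$, and $\mu$ and $v_\parallel$ are uncorrelated at equal times. For $t>s$ it follows that

$$\langle\mu_{\mathbf k}(t)\mu_{\mathbf k}^*(s)\rangle/L^2=2\pi\eta c^2\,U_k(t,s),$$

where $U_k$ solves

$$\big(\partial_t^2+at^{-1}\partial_t+c^2k^2\big)U_k=0,$$

with $U_k=1$ and $\partial_tU_k=0$ at $t=s$. Let $G_k(t,s)$ solve the same equation with $G_k=0$ and $\partial_tG_k=1$ at $t=s$. Comparing initial values shows that

$$U_k=(-\partial_s+a/s)\,G_k .$$

In real space, $G$ is the retarded Green function of the Euler–Poisson–Darboux operator $\partial_t^2+at^{-1}\partial_t-c^2\nabla^2$. Inside the sound cone, we substitute

$$G\propto t^{-(a+1)/2}\phi(y),\qquad\cosh y=\frac{t^2+s^2-r^2/c^2}{2ts}.$$

The wave equation reduces to

$$\phi''+2\coth y\;\phi'+(1-\nu^2)\,\phi=0,\qquad\nu=\frac{a-1}2 .$$

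In two space dimensions, Hadamard's elementary solution [18] is $1/y$ times an even function of $y$. This selects $\phi=\cosh(\nu y)/\sinh y$. We fix the normalisation by matching to the undamped Green function $[2\pi c\sqrt{c^2(t-s)^2-r^2}]^{-1}$ as $t\to s$, and find

$$G(r,t,s)=\frac{x^{-(a+1)/2}}{2\pi c^2s}\,\frac{\cosh\nu y}{\sinh y},\qquad x=\frac ts .$$

At $r=0$ we have $y=\ln x$, so that

$$G(0,t,s)=\frac{F(x)}{2\pi c^2s},\qquad F(x)=\frac{1+x^{1-a}}{x^2-1}.$$

Therefore

$$\langle\mu(\mathbf 0,t)\mu(\mathbf 0,s)\rangle=\eta\Big(-\partial_s+\frac as\Big)\frac{F(t/s)}s=\frac\eta{s^2}\big[(1+a)F+xF'\big],$$

which is Eq. (20).
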